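# Sharp boundary regularity for fully nonlinear mixed local–nonlocal equations with arbitrary Lévy measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Dirichlet problems for Isaacs operators with a uniformly elliptic second order part and a jump part. Let $\delta$ be the distance to the complement of the domain. For $C^2$ domains and jumps of order $\alpha<2$, Modasiya and Sen proved that $u/\delta$ and $Du$ are Hölder continuous with small unspecified exponents. For $\alpha\in(1,2)$ we obtain the optimal exponent $2-\alpha$ for $u/\delta$, without convexity and in $C^{1,2-\alpha}$ domains. We also reach the endpoint $\alpha=2$: for every Lévy measure and every $C^{1,\mathrm{Dini}}$ domain, solutions are $C^1$ up to the boundary, with an explicit modulus. Examples show that our conditions on the jumps are necessary.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a bounded domain and $\delta=\operatorname{dist}(\cdot,\Omega^c)$. Write $t^\pm=\max(\pm t,0)$. A *Lévy measure* is a Borel measure $\nu\ge0$ on $\mathbb R^d\setminus\{0\}$ with $\int(1\wedge|y|^2)\,d\nu<\infty$. Put
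$$Ru(x,p;y)=u(x+y)-u(x)-\mathbf 1_{B_1}(y)\,p\cdot y,\qquad I_\nu u(x)=\int Ru(x,Du(x);y)\,\nu(dy).$$
Let $\mathcal Lu=\sup_i\inf_j\{\operatorname{tr}(a_{ij}(x)D^2u)+I_{\nu_{ij,x}}u\}$, where $i,j$ run over arbitrary index sets and the matrices $\lambda I\le a_{ij}\le\Lambda I$ are equicontinuous on $\overline\Omega$. Consider continuous viscosity solutions of
$$\mathcal Lu+C_0|Du|\ge-K,\quad \mathcal Lu-C_0|Du|\le K\ \text{ in }\Omega,\qquad u=0\ \text{ in }\Omega^c. \tag{1.1}$$

### 1.1 Previous results

Modasiya and Sen [MS], extending the linear theory of [BMS], assume $\nu_{ij,x}\le k(y)\,dy$ with
$$\int(1\wedge|y|^\alpha)\,k(y)\,dy<\infty. \tag{1.2}$$
For $\alpha=2$ and $\partial\Omega\in C^{1,1}$ they prove that $u$ is Lipschitz. For $\alpha<2$ and $\partial\Omega\in C^2$ they prove that $u/\delta$ and $Du$ are Hölder continuous on $\overline\Omega$. The exponents are unspecified, and the one for $u/\delta$ is below $(2-\alpha)/2$ when $\alpha>1$. I know of no stronger boundary result for (1.1).

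More is known for special operators.

- For $-\Delta+(-\Delta)^s$ with bounded right-hand side, Su, Valdinoci, Wei and Zhang [SVWZ] obtain $C^{1,\beta}(\overline\Omega)$ for $\beta<\min(1,2-2s)$.
- Abatangelo, Affili and Cozzi [AAC] reach $C^{1,2-2s}(\overline\Omega)$ for $s>1/2$ and show that it is optimal. Their equation is linear, with the Laplacian as leading term, Hölder data, a $C^{2,\varepsilon}$ domain, and a symmetric kernel comparable to $|y|^{-d-2s}$.
- Antonini and Cozzi [AC] prove global $C^{1,\theta}$ regularity, for some $\theta$, for quasilinear divergence form operators in $C^{1,\varepsilon}$ domains.

In all three the nonlocal term has order strictly below that of the local term. For general Lévy kernels, interior estimates are proved in [Mo, MZ, CM].

### 1.2 New results

A *weight* is a nonincreasing function $h:(0,1]\to[1,\infty)$, extended by $h(t)=h(1)$ for $t>1$. For $\gamma\in(0,1)$ set
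$$H(r)=\int_0^rh(t)\,dt,\qquad \omega_\gamma(r)=\int_0^1h(t)\min\{1,(r/t)^\gamma\}\,dt .$$
Let $\mathcal N_h$ be the set of measures $\nu\geq 0$ on $\mathbb R^d\setminus\{0\}$ such that
$$\int_{|y|>t}(|y|\wedge1)\,\nu(dy)\le h(t)\qquad(0<t\le1).$$
No symmetry, density or common dominating measure is required. Define
$$J^\pm u(x,p)=\sup_{\nu\in\mathcal N_h}\int\big(Ru(x,p;y)\big)^\pm\,\nu(dy),$$
and write $J^\pm u(x)$ when $p=Du(x)$.

Let $\mathcal M^\pm$ be the Pucci operators with constants $\lambda,\Lambda$. Call $G$ *elliptic* if $G(0)=0$ and $\mathcal M^-(M-N)\le G(M)-G(N)\le\mathcal M^+(M-N)$. A constant is *universal* if it depends only on $d,\lambda,\Lambda$. We treat two cases.

- **Case I (continuous coefficients).** $F^+=F^-=F$, where $F(\cdot,x)$ is elliptic for $x\in\overline\Omega$ and $|F(M,x)-F(M,x')|\le\vartheta(|x-x'|)\|M\|$ for some modulus of continuity $\vartheta$.
- **Case II (arbitrary coefficients).** $F^\pm=\mathcal M^\pm$. Here we put $\vartheta=0$.

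In Case I, $\bar\gamma\in(0,1)$ denotes the universal interior $C^{1,\bar\gamma}$ exponent for equations $G(D^2v)=0$. If each $F(\cdot,x)$ is convex or concave, we take $\bar\gamma=1$ instead.

Our hypotheses are the following.

**(H1)** $\int_0^1h<\infty$.

**(H2)** $\Omega$ is a bounded $C^1$ domain whose inner unit normal satisfies $|n(z)-n(z')|\le t\,h(t)$ whenever $|z-z'|\le t\le1$.

**(H3)** $u\in C(\mathbb R^d)$ vanishes in $\Omega^c$. If a $C^2$ function $\phi$ touches $u$ locally from above (upper signs) or below (lower signs) at $x\in\Omega$, and $p=D\phi(x)$, then
$$\mp F^\pm(D^2\phi(x),x)\le J^\pm u(x,p)+h(\delta(x))\,(|p|+K). \tag{1.3}$$

Thus the drift and the source may blow up at the boundary.

**Theorem 1.** *Assume (H1)–(H3). Then $|u|\le CK\delta$, and the following hold for $x,x'\in\Omega$.*

*(a) In Case I, $\|u\|_{C^{0,1}(\mathbb R^d)}\le CK$, and for every $\gamma\in(0,1)$,*
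$$\Big|\frac u\delta(x)-\frac u\delta(x')\Big|\le CK\,\omega_\gamma(|x-x'|). \tag{1.4}$$

*(b) In Case I, $u\in C^1(\overline\Omega)$, and $|Du(x)-Du(x')|\le CK\,\omega_\gamma(|x-x'|)$ for every $\gamma\in(0,\bar\gamma)$.*

*(c) In Case II, (1.4) holds with a universal $\gamma>0$.*

*The constant $C$ depends only on $d,\lambda,\Lambda,h,\Omega,\vartheta,\gamma$.*

**Corollary 2.** *Let $u$ solve (1.1), with $\nu_{ij,x}\le\mu$ for an arbitrary Lévy measure $\mu$.*

*(i) If $\partial\Omega\in C^{1,\mathrm{Dini}}$, then $u\in C^1(\overline\Omega)$ and $u/\delta\in C(\overline\Omega)$.*

*(ii) Let $\kappa\in(0,1)$ and $\partial\Omega\in C^{1,\kappa}$, and suppose that*
$$\int_{B_r}|y|^2\,d\mu=O(r^\kappa)\qquad(r\to0). \tag{1.5}$$
*Then $\|u/\delta\|_{C^\kappa(\overline\Omega)}\le CK$. Moreover $\|u\|_{C^{1,\kappa'}(\overline\Omega)}\le CK$ whenever $0<\kappa'\le\kappa$ and $\kappa'<\bar\gamma$.*

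If $\alpha\in(1,2)$, then (1.5) holds with $\kappa=2-\alpha$ under (1.2), and also for $k=|y|^{-d-\alpha}$. If $\alpha\le1$, it holds for every $\kappa<1$. So in the setting of [MS] with $\alpha\in(1,2)$ we get $u/\delta\in C^{2-\alpha}(\overline\Omega)$ for all Isaacs operators. For Bellman operators we get $u\in C^{1,2-\alpha}(\overline\Omega)$.

To state optimality, for a unit vector $e$ let $\Omega_e\subset\{x\cdot e>0\}$ be a bounded smooth domain that coincides with this half-space inside $B_1$. By an *example* for $(\nu_x)$ we mean a function $u\in C(\mathbb R^d)\cap C^2(\Omega_e)$, for some $e$, that vanishes outside $\Omega_e$ and has $\Delta u+I_{\nu_x}u$ bounded in $\Omega_e$.

**Theorem 3.**

*(a) Let $\mu$ be a Lévy measure for which (1.5) fails. Then some $x$-independent $\nu\le\mu$ has an example with $u/\delta\notin C^\kappa$.*

*(b) For every unbounded weight satisfying (H1), some $x$-independent $\nu\in\mathcal N_h$ has an example for which the modulus of continuity of $u/\delta$ is at least $H(t)/12$ for all small $t$.*

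*(c) For every weight violating (H1), some family $\nu_x\in\mathcal N_h$ has an example with $u/\delta$ unbounded. One can arrange that $\sup_x\int|y|^2d\nu_x<\infty$ and $\sup_x\int_{B_r}|y|^2d\nu_x\to0$ as $r\to0$.*

Hence (1.5) is necessary and sufficient for the $C^\kappa$ estimate over the class of operators dominated by $\mu$. Likewise (H1) is necessary and sufficient for $C^1$ regularity over the class $\mathcal N_h$.

The modulus in (1.4) is optimal whenever $\omega_\gamma\asymp H$. This covers $h=t^{\kappa-1}$ with $\kappa<\gamma$. It also covers the kernel $|y|^{-d-2}\log^{-1-\varepsilon}(2/|y|)\mathbf 1_{B_1}$, for which the modulus is $|\log r|^{-\varepsilon}$ and no Hölder estimate holds. I do not claim the exact modulus when $H$ is nearly linear, as for $\alpha\le 1$.

**Method.** Once $|u|\le CK\delta$ is known, jumps longer than $\delta(x)/2$ act as a source and a drift of size $h(\delta)$. Shorter jumps are bounded by $H(\delta)$ times the opening of a touching paraboloid. The modulus $H$ need not be Dini, so this second contribution cannot be summed over scales. However, it is homogeneous in the excess, so it only has to be small. The additive error at scale $r$ is then $rh(r)$, which is summable over dyadic scales exactly under (H1).

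The compactness scheme goes back to Caffarelli; see [CC], and [SS, LZ] at the boundary. Subtracting multiples of the distance is Krylov's device, also used in [MS]. Our proofs rely on no earlier result about nonlocal equations.

## 2. Preliminaries

We use four classical facts. In (F1)–(F3) the constants are universal and solutions are continuous viscosity solutions.

**(F1)** Let $0\le w\le2$ and $\mathcal M^-(D^2w)\le\tau$ in $B_{1/2}$, with $0<\tau\le1$. Then
$$|\{w\ge1\}\cap B_{1/4}|\le C\big(\inf_{B_{1/4}}w+\tau\big)^{\varepsilon_0}.$$
Moreover, for $L\geq 1$, a paraboloid with Hessian $-LI$ touches $w$ locally from below at every point of $B_{1/4}$ outside a set of measure $CL^{-\varepsilon_0}$. These are the weak Harnack inequality and Lin's estimate [CC, Theorem 4.8 and Lemma 7.8]; see also [ASS, Proposition 3.1].

**(F2)** If $G$ is elliptic, and $G(D^2v)=0$ and $|v|\le1$ in $B_{1/2}$, then $\|v\|_{C^{1,\bar\gamma}(B_{1/4})}\le C$. One may take $\bar\gamma=1$ if $G$ is convex or concave [CC, Corollary 5.7 and Theorem 6.6].

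**(F3)** Let $v\in C(\overline{B^+_{1/4}})$ vanish on $\{x_d=0\}$, with $|v|\le1$ and $\mathcal M^+(D^2v)\ge0\ge\mathcal M^-(D^2v)$. Then for some $a\in\mathbb R$,
$$|v-ax_d|\le C_b|x|^{1+\gamma_b}\quad\text{in }B_{1/8}^+,$$
with a universal $\gamma_b>0$ (Krylov). If $G(D^2v)=0$ for an elliptic $G$, convex or not, one may take $\gamma_b=1$. See [SS] and [LZ, Lemmas 2.1 and 2.2]. We take $\gamma_b=1$ in Case I.

**(F4)** A convex function $\Psi$ is twice differentiable a.e. For a measurable set $Z$ of such points, $|D\Psi(Z)|\ge\int_Z\det D^2\Psi$ [Mc, §4].

### The weight

Until Section 7 we assume (H1)–(H3). For $r\le1$ let $\tilde h(r)=\frac32\int_0^1s^{1/2}h(rs)\,ds$. Then $\tilde h\ge h$ is a continuous weight, $r^{3/2}\tilde h(r)$ is nondecreasing, and $\int_0^r\tilde h\le3H(r)$. By the layer-cake formula, replacing $h$ by $\tilde h$ multiplies $\omega_\gamma$ by at most $3$. It also preserves (H1)–(H3). We may therefore assume that $h$ is continuous and
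$$h(sr)\le s^{-3/2}h(r)\qquad(r>0,\ 0<s\le1). \tag{2.1}$$
For $r\le1$ and $\nu\in\mathcal N_h$, Fubini's theorem and monotonicity give
$$\int_{|y|\le r}|y|^2d\nu\le H(r),\qquad rh(r)\le H(r)\le\omega_\gamma(r),\qquad r^\gamma\le\omega_\gamma(r). \tag{2.2}$$
Also $\omega_\gamma$ is nondecreasing, $\omega_\gamma(r)/r^\gamma$ is nonincreasing, and $\omega_\gamma(0+)=0$.

### A regularized distance

The next lemma is a version of the regularized distance of [Li].

**Lemma 4.** *There is a Lipschitz function $\rho$ on $\mathbb R^d$, smooth in $\Omega$, with $\delta/2\le\rho\le2\delta$ and the following property. If $x\in\Omega$ and $z\in\partial\Omega$ is any nearest point, then at $x$*
$$|\rho-\delta|\le C\delta^2h(\delta),\qquad|D\rho-n(z)|\le C\delta h(\delta),\qquad\|D^2\rho\|+J^\pm\rho\le Ch(\delta).$$

*Proof.* Take a Whitney partition of unity $\{\varphi_j\}$ of $\Omega$ subordinate to balls $B^j=B_{\delta_j/4}(x_j)$ of bounded overlap, where $\delta_j=\delta(x_j)$ and $|D^m\varphi_j|\le C_m\delta_j^{-m}$. Let $z_j\in\partial\Omega$ be nearest to $x_j$. Put
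$$\ell_j(x)=\delta_j+n(z_j)\cdot(x-x_j),\qquad \rho=\sum_j\varphi_j\ell_j .$$
On $B^j$ both $\ell_j$ and $\delta$ lie between $\frac34\delta_j$ and $\frac54\delta_j$. Hence $\delta/2\le\rho\le2\delta$.

If $z$ is nearest to $x\in B^j$, then $|z-z_j|\le3\delta_j$, so $|n(z)-n(z_j)|\le C\delta_jh(\delta_j)$. Since $D\delta(x)=n(z)$ for a.e. $x$ and $\ell_j(x_j)=\delta(x_j)$, we obtain
$$|\delta-\ell_j|+\delta_j|D\delta-D\ell_j|\le C\delta_j^2h(\delta_j)\quad\text{a.e. in }B^j.$$
The same bound follows for $\ell_i-\ell_j$ on $B^i\cap B^j$. Differentiating $\rho-\ell_j=\sum_i\varphi_i(\ell_i-\ell_j)$ gives the estimates for $\rho$, $D\rho$ and $D^2\rho$. In particular $D\rho$ is bounded, so $\rho$ is Lipschitz.

Finally let $r=(\delta(x)\wedge1)/2$. We have $|R\rho|\le Ch(\delta(x))|y|^2$ for $|y|\le r$, and $|R\rho|\le C(|y|\wedge1)$ for all $y$. Thus $J^\pm\rho\le Ch(\delta)H(1)+Ch(r)\le Ch(\delta)$. ∎

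## 3. Linear growth at the boundary

Barriers of the following kind are classical; for jump operators compare [Mo, §5].

**Lemma 5.** $|u|\le CK\delta$.

*Proof.* Put $\mathcal P\Phi=\mathcal M^+(D^2\Phi)+J^+\Phi+h(\delta)|D\Phi|$. We use the following comparison. Let $U\subset\Omega$ be open and let $\Phi\in C(\mathbb R^d)\cap C^2(U)$ be bounded. If $\mathcal P\Phi<-Kh(\delta)$ in $U$ and $u\le\Phi$ outside $U$, then $u\le\Phi$ everywhere. Indeed, at a positive maximum of $u-\Phi$ we would have $J^+u(x,D\Phi(x))\le J^+\Phi(x)$, contradicting (1.3). The same holds for $-u$.

Let $m_0=\sup|u|$, which we may assume is positive.

*Near the boundary.* The function $\psi(t)=\int_0^t(1-NH(s))^+ds$ is concave and nondecreasing. Given $N$, choose $t_0$ so that $NH(2t_0)\le\frac12$ and $|D\rho|\ge\frac12$ in $U=\{0<\delta<t_0\}$. Concavity gives $R(\psi\circ\rho)\le\psi'(\rho)\,R\rho$. By Lemma 4, in $U$,
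$$\mathcal P(\psi\circ\rho)\le-\tfrac14\lambda Nh(2\delta)+Ch(\delta),$$
with $C$ independent of $N$. By (2.1) we can fix $N$ so that the right side is at most $-2h(\delta)$. In $\Omega\setminus U$ we have $\psi\circ\rho\ge t_0/4$. Comparison with $(K+4m_0/t_0)\,\psi\circ\rho$ gives
$$|u|\le C_1(K+m_0)\,\delta. \tag{3.1}$$

*The bound on $m_0$.* By (3.1), $|u|\le(K+m_0)/2$ outside $U'=\{\delta>1/(2C_1)\}$. In $U'$ we have $h(\delta)\le h_1:=h(1/(2C_1))$. Assume $\Omega\subset\{0<x_1<l\}$, and let
$$\chi=\exp(b(l+1))-\exp(b\min(x_1,l+1))\ge0.$$
At $x\in\Omega$ we have $R\chi\le0$ for $|y|<1$ and $R\chi\le \exp(bx_1)$ for $|y|\ge1$. Hence, for large $b$,
$$\mathcal P\chi\le \exp(bx_1)\big(-\lambda b^2+h(1/2)+h_1b\big)\le-h_1\quad\text{in }U'.$$
Comparison with $(K+m_0)/2+K'\chi$, for any $K'>K$, yields $m_0\le(K+m_0)/2+CK$. So $m_0\le CK$, and (3.1) finishes the proof. ∎

If $K=0$, then $u=0$. Otherwise replace $u$ by $u/K$ and $F$ by $K^{-1}F(K\,\cdot,x)$. From now on,
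$$K=1,\qquad|u|\le C_*\rho .$$

## 4. Removing the measures

An *admissible pair* $(G^+,G^-)$ means $(\mathcal M^+,\mathcal M^-)$ in Case II. In Case I it means $(G,G)$ with $G$ elliptic, and with $G$ convex or concave if $\bar\gamma=1$. Admissible pairs form a compact set for locally uniform convergence. This set is invariant under $G\mapsto t^{-1}G(t\,\cdot)$ for $t>0$.

For $v\in C(\mathbb R^d)$ put
$$T^\pm v(x,p)=\sup_{y\ne0}\frac{(v(x+y)-v(x)-p\cdot y)^\pm}{|y|^2}.$$
Let $U$ be open, $\sigma:U\to(0,1]$ and $\eta>0$. We write $v\in S_\eta(U,\sigma)$ if, for some admissible pair,
$$\mp G^\pm(M)\le\eta\Big(\|M\|+T^\pm v(x,p)+\frac{|p|}{\sigma(x)}+\sigma(x)^{-3/2}\Big) \tag{4.1}$$
whenever a $C^2$ function with gradient $p$ and Hessian $M$ at $x\in U$ touches $v$ there from above (upper signs) or below (lower signs).

If $v\in S_\eta(U,\sigma)$, $s\le1$, and $\sigma\ge\sigma_0$ on $B_s(\bar x)\subset U$, then
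$$v(\bar x+s\,\cdot)\in S_{\eta\sigma_0^{-3/2}}(B_1,1). \tag{4.2}$$

**Lemma 6.** *Let $x_0\in\overline\Omega$, $0<r\le1$, $|c|\le C_*$ and $E>0$. Suppose that $w=u-c\rho$ satisfies $|w|\le Er$ in $B_r(x_0)$. Let $v(x)$ be $w(x_0+rx)/(Er)$ truncated to $[-1,1]$, and let $\sigma(x)=\min\{1,\delta(x_0+rx)/r\}$. Then $v\in S_\eta(B_{1/2}\cap\{\sigma>0\},\sigma)$ with*
$$\eta=C\Big(\vartheta(r)+H(r)+\frac{(r+\delta(x_0))\,h(r)}E\Big).$$

*Proof.* By Lemma 4, ellipticity and the subadditivity of $J^\pm$, the function $w$ satisfies (H3) with $K=C$. Also $|w|\le C\delta$.

The truncation is inactive in $B_1$. So a test function for $v$ at $x\in B_{1/2}\cap\{\sigma>0\}$ gives one for $w$ at $X=x_0+rx$, with gradient $Ep$ and Hessian $EM/r$. Write $\sigma=\sigma(x)$, and split $J^\pm w(X,Ep)$ at $|y|=r\sigma/2$.

If $|y|\le r\sigma/2$, then $x+y/r\in B_1$. By (2.2), these jumps contribute at most $H(r)\frac ErT^\pm v(x,p)$.

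If $|y|>r\sigma/2$, put $m=1+\delta(x_0)/r$. Then $\delta(X)\le mr\sigma\le2m|y|$, so
$$|w(X+y)-w(X)|\le C(2\delta(X)+|y|)\le Cm|y|.$$
Since $w$ is also bounded, these jumps contribute at most $C(m+E|p|)\,h(r\sigma)$.

As $h(\delta(X))\le h(r\sigma)$, we obtain
$$\mp\frac rEF^\pm\Big(\frac ErM,X\Big)\le H(r)\,T^\pm v(x,p)+C\,rh(r\sigma)\Big(|p|+\frac mE\Big).$$
Use $rh(r\sigma)\le H(r)/\sigma$ in the term with $|p|$, and $h(r\sigma)\le\sigma^{-3/2}h(r)$ in the last term. Finally take $G^\pm(M)=\frac rEF^\pm(\frac ErM,x_0)$. Replacing $X$ by $x_0$ costs at most $\vartheta(r)\|M\|$. ∎

## 5. Interior estimates for the class $S_\eta$

**Lemma 7.** *Let $v_j\in S_{\eta_j}(U,1)$, with $\eta_j\to0$ and pairs $G_j^\pm\to G^\pm$. Suppose $|v_j|\le A(1+|x|^2)$ on $\mathbb R^d$ and $v_j\to v$ locally uniformly in $U$. Then $G^+(D^2v)\ge0\ge G^-(D^2v)$ in $U$.*

*Proof.* Let $\phi$ be a quadratic polynomial such that $v-\phi$ has a strict maximum over $\overline B_s(x)\subset U$ at $x$. The maximum points $x_j$ of $v_j-\phi$ over this ball tend to $x$. The numbers $T^+v_j(x_j,D\phi(x_j))$ stay bounded: use maximality inside the ball and the growth bound outside it. Passing to the limit in (4.1) gives $G^+(D^2\phi)\ge0$. The other inequality is symmetric. ∎

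For $A\ge1$, let $\mathcal K(A,\eta)$ be the set of $v\in S_\eta(B_1,1)$ with $|v|\le1$ in $B_1$ and $|v|\le A|x|^2$ outside $B_1$.

The next lemma follows Savin's principle [Sa] that one step of oscillation decay needs the equation only for paraboloids of bounded opening.

**Lemma 8.** *There is a universal $\tau\in(0,1)$ with the following property. For every $A$ there is $\eta>0$ such that $\operatorname{osc}_{B_{1/4}}v\le2-\tau$ for all $v\in\mathcal K(A,\eta)$.*

*Proof.* Let $w$ be $1+v$ or $1-v$. It suffices to show that
$$\inf_{B_{1/4}}w\le\tau\quad\Longrightarrow\quad|\{w<1\}\cap B_{1/4}|>\tfrac12|B_{1/4}|,$$
because the conclusion cannot hold for both choices of $w$.

Take $\eta\le\lambda/2$, and let $\widetilde{\mathcal M}^-$ be the minimal operator with constants $\lambda/2$ and $2\Lambda$. By (4.1), test functions touching $w$ from below in $B_1$ satisfy
$$\widetilde{\mathcal M}^-(M)\le\eta\,(T^-w(x,p)+|p|+1).$$
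For $\varepsilon\le1/64$ and $x\in B_{1/2}$ define
$$w_\varepsilon(x)=\min_{z\in\overline B_1}\Big\{w(z)+\frac{|x-z|^2}{2\varepsilon}\Big\}.$$
Then $0\le w_\varepsilon\le w\le2$, and any minimizer $x^*$ satisfies $|x-x^*|\le2\sqrt\varepsilon\le\frac14$.

Suppose $\phi$ touches $w_\varepsilon$ from below at $x$. Then $p=D\phi(x)=(x-x^*)/\varepsilon$, and a translate of $\phi$ touches $w$ from below at $x^*\in B_{3/4}$. Minimality gives
$$w(z)-w(x^*)-p\cdot(z-x^*)\ge-\frac{|z-x^*|^2}{2\varepsilon}\qquad(z\in\overline B_1).$$
With the growth bound, this shows $T^-w(x^*,p)+|p|+1\le C(A,\varepsilon)$. Hence $\widetilde{\mathcal M}^-(D^2w_\varepsilon)\le\tau$ in $B_{1/2}$, provided $\eta\le\tau/C(A,\varepsilon)$.

The function $\Psi=|x|^2/2-\varepsilon w_\varepsilon$ is convex, and $D\Psi(x)=x^*$ wherever it is differentiable. Apply (F1), with the new ellipticity constants, and fix $\tau$ small and $L$ large, both universal. We get a set $Z\subset B_{1/4}$ with $|Z|\ge\frac34|B_{1/4}|$ on which $w_\varepsilon$ is twice differentiable, $w_\varepsilon<1$, and $D^2w_\varepsilon\ge-LI$. The differential inequality then gives $D^2w_\varepsilon\le L'I$ on $Z$, with $L'$ universal.

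Since $w(x^*)\le w_\varepsilon(x)$, we have $D\Psi(Z)\subset\{w<1\}\cap B_{1/4+2\sqrt\varepsilon}$. For $\varepsilon<1/L'$, (F4) gives
$$|\{w<1\}\cap B_{1/4}|\ge\tfrac34(1-\varepsilon L')^d|B_{1/4}|-|B_{1/4+2\sqrt\varepsilon}\setminus B_{1/4}|.$$
This exceeds $\frac12|B_{1/4}|$ for a small universal $\varepsilon$. Fix that $\varepsilon$, and then $\eta$. ∎

Define $\beta_0\in(0,1)$ by $4^{-\beta_0}=1-\tau/2$. For $\beta\in(1,2)$ write $C^\beta=C^{1,\beta-1}$.

**Proposition 9.** *Let $\beta=\beta_0$, or, in Case I, let $\beta\in(1,1+\bar\gamma)$. For every $A$ there is $\eta>0$ such that $\|v\|_{C^\beta(B_{1/2})}\le C(d,\lambda,\Lambda,\beta)$ for all $v\in\mathcal K(A,\eta)$.*

*Proof.* We first show that the following statement suffices.

$(*)$ There are $\theta\in(0,\frac14]$ and $C_1$, independent of $A$, with this property. For every $A$ there is $\eta$ such that each $v\in\mathcal K(A,\eta)$ admits a polynomial $\ell$ of degree less than $\beta$ with
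$$|v-\ell|\le\theta^\beta\text{ in }B_\theta,\qquad|\ell(0)|+|D\ell|\le C_1,\qquad\theta^{2-\beta}(1+|D\ell|)\le1 .$$

Assume $(*)$. Enlarge $A$ so that $\theta^{-\beta}(1+C_1)\le A$ and $\theta^{2-\beta}(A+C_1)\le A$. Then $v_1=\theta^{-\beta}(v-\ell)(\theta\,\cdot)$ satisfies the size conditions defining $\mathcal K(A,\eta)$.

It also satisfies (4.1) with the same $\eta$. To see this, multiply the inequality for $v$ by $\theta^{2-\beta}$. The terms $\|M\|$ and $T^\pm$ scale exactly, and
$$\theta^{2-\beta}\big(|\theta^{\beta-1}p+D\ell|+1\big)\le|p|+1.$$
So $v_1\in\mathcal K(A,\eta)$, and we can iterate, obtaining polynomials $\ell_0=\ell,\ell_1,\dots$. The polynomial $P=\sum_k\theta^{k\beta}\ell_k(\theta^{-k}\cdot)$ has bounded coefficients and satisfies $|v-P|\le C|x|^\beta$ in $B_1$.

The same applies to $v(\bar x+\cdot/2)\in\mathcal K(A,\eta)$ for every $|\bar x|\le\frac12$. These uniform pointwise expansions give the $C^\beta$ estimate.

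For $\beta=\beta_0$, statement $(*)$ is Lemma 8, with $\theta=\frac14$. So the proposition holds for $\beta_0$.

Now let $\beta>1$. By (F2), the first order Taylor polynomial $\ell$ at $0$ of a solution as in (F2) satisfies $|\ell(0)|+|D\ell|\le C_1$ and $|v-\ell|\le C_1|x|^{1+\bar\gamma}$ in $B_{1/4}$. Choose $\theta\le\frac14$ with $C_1\theta^{1+\bar\gamma}\le\theta^\beta/2$ and $\theta^{2-\beta}(1+C_1)\le1$.

If $(*)$ failed for some $A$, there would be $v_j\in\mathcal K(A,1/j)$ admitting no such polynomial. By the case $\beta_0$ and Lemma 7, a subsequence converges uniformly in $B_{1/2}$ to a solution of $G(D^2v)=0$, with $(G,G)$ admissible. The Taylor polynomial of this limit works for $v_j$ when $j$ is large, a contradiction. ∎

## 6. The boundary estimate

Fix any $\gamma\in(0,1)$ in Case I, and let $\gamma=\min(\beta_0,\gamma_b/2)$ in Case II. In both cases $\gamma<\gamma_b$. Write $\omega=\omega_\gamma$. For $z\in\partial\Omega$ define the excess
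$$E_z(r)=\frac1r\inf_{c\in\mathbb R}\ \sup_{B_r(z)}|u-c\rho|.$$
Since $|u|\le C_*\rho$, the infimum is attained at some $|c|\le C_*$, and $E_z(r)\le2C_*$.

**Lemma 10.** *There are $\theta,r_0\in(0,1)$ and $C$ such that*
$$E_z(\theta r)\le\theta^\gamma E_z(r)+C\,rh(r)\qquad(z\in\partial\Omega,\ 0<r\le r_0).$$

*Proof.* Choose $\theta\le\frac18$ with $C_b\theta^{\gamma_b}<\theta^\gamma$. Suppose no $r_0$ and $C$ work. Keeping $\Omega,h,\vartheta,\lambda,\Lambda$ fixed, we then find operators, normalized solutions $u_j$, points $z_j$ and radii $r_j\to0$ such that the excess of $u_j$ satisfies
$$E_{z_j}(\theta r_j)>\theta^\gamma E_j+j\,r_jh(r_j),\qquad E_j:=E_{z_j}(r_j). \tag{6.1}$$
The left side is at most $E_j/\theta$. Hence $E_j>0$ and $r_jh(r_j)/E_j\to0$.

Put $\delta_j(x)=\delta(z_j+r_jx)/r_j$ and $\rho_j(x)=\rho(z_j+r_jx)/r_j$. Apply Lemma 6 at $z_j$, with a constant $c_j$ realizing $E_j$. We obtain $|v_j|\le1$ with
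$$v_j\in S_{\eta_j}(U_j,\delta_j),\qquad U_j=B_{1/2}\cap\{\delta_j>0\},\qquad\eta_j\to0.$$
After passing to a subsequence and choosing coordinates, $n(z_j)\to e_d$. Since $\partial\Omega$ is compact and $C^1$, we have $\delta_j\to x_d^+$ uniformly in $B_1$. By Lemma 4 the same is true of $\rho_j$.

*Uniform decay at the boundary.* For large $j$, Lemma 4 gives in $U_j$
$$\tfrac12\le|D\rho_j|\le C,\qquad\|D^2\rho_j\|\le \frac{CH(r_j)}{\delta_j},\qquad T^+\rho_j(x,D\rho_j(x))\le \frac C{\delta_j}.$$
For the last bound, use Taylor's formula when $|y|\le\delta_j/2$ and the Lipschitz bound otherwise. Consequently there is $c_0>0$ such that, for large $j$,
$$\mathcal M^+(D^2\rho_j^{1/2})\le-\tfrac\lambda{16}\rho_j^{-3/2}+CH(r_j)\delta_j^{-3/2}\le-2c_0\delta_j^{-3/2}\quad\text{in }U_j.$$
Let $N=1+32d\Lambda/c_0$. For $\bar x\in\overline B_{1/4}$ put $\Phi=N\rho_j^{1/2}+16|x-\bar x|^2$. Then $\mathcal M^+(D^2\Phi)\le-c_0N\delta_j^{-3/2}$ in $U_j$.

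Suppose $v_j-\Phi$ has a positive maximum over $\mathbb R^d$ at a point $x$. Then $v_j(x)>0$ and $|x-\bar x|<\frac14$, so $x\in U_j$. Maximality and the concavity of the square root give
$$T^+v_j(x,D\Phi)\le T^+\Phi(x,D\Phi)\le\tfrac N2\rho_j^{-1/2}\,T^+\rho_j(x,D\rho_j)+16\le CN\delta_j^{-3/2}.$$
Also $\|D^2\Phi\|+|D\Phi|/\delta_j\le CN\delta_j^{-3/2}$. So (4.1) gives $c_0\le C\eta_j$, which is false for large $j$, uniformly in $\bar x$.

Thus $v_j(\bar x)\le\Phi(\bar x)$. The same argument applies to $-v_j$, and therefore
$$|v_j|\le N\rho_j^{1/2}\quad\text{in }\overline B_{1/4}. \tag{6.2}$$

*Passage to the limit.* By (4.2) and Proposition 9, a subsequence of $(v_j)$ converges locally uniformly in $B_{1/2}^+$ to some $v$. Set $v=0$ on $\{x_d\le0\}$. By (6.2), the convergence is uniform on $\overline B_{1/4}$. Lemma 7, applied on relatively compact subsets of $B^+_{1/2}$, gives $G^+(D^2v)\ge0\ge G^-(D^2v)$ for an admissible pair.

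Take $a$ from (F3), and use $c_j+aE_j$ as a competitor in $E_{z_j}(\theta r_j)$. Then
$$\limsup_j\frac{E_{z_j}(\theta r_j)}{E_j}\le\lim_j\frac1\theta\sup_{B_\theta}|v_j-a\rho_j|\le C_b\theta^{\gamma_b}<\theta^\gamma.$$
This contradicts (6.1). ∎

**Proposition 11.** *There is a function $c:\partial\Omega\to[-C_*,C_*]$ such that, for all $z,z'\in\partial\Omega$ and $r>0$,*
$$\sup_{B_r(z)}|u-c(z)\rho|\le Cr\,\omega(r),\qquad|c(z)-c(z')|\le C\omega(|z-z'|).$$

*Proof.* Decrease $r_0$ so that $\rho(z+\frac r2n(z))\ge r/8$ for all $z\in\partial\Omega$ and $r\le r_0$. Put
$$t_k=\theta^kr_0,\qquad b_k=\int_{t_{k+1}}^{t_k}h\ \ge\ (1-\theta)\,t_kh(t_k).$$
Lemma 10 and the bound $E_z(t_0)\le Cb_0$ give $E_z(t_k)\le C\sum_{i\le k}\theta^{(k-i)\gamma}b_i$. Summing over $k\ge m$,
$$\sum_{k\ge m}E_z(t_k)\le C\sum_{i\ge0}b_i\min\{1,(t_m/t_i)^\gamma\}\le C\omega(t_m).$$
Let $c_k\in[-C_*,C_*]$ realize $E_z(t_k)$. Evaluating at $z+\frac12t_{k+1}n(z)$ gives
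$$|c_k-c_{k+1}|\le C\big(E_z(t_k)+E_z(t_{k+1})\big).$$
So $c_k$ converges to some $c(z)$, and $|c_m-c(z)|\le C\omega(t_m)$. This proves the first estimate for $r=t_m$, and hence for all $r\le r_0$.

If $r=|z-z'|\le r_0$, compare the expansions at $z$ and $z'$ at the point $z+\frac r2n(z)$. This gives the second estimate. Both estimates are trivial at scales above $r_0$. ∎

### Proof of Theorem 1

In Case II take $\beta=\beta_0$. In Case I take $\beta=1+\gamma$ if $\gamma<\bar\gamma$, and $\beta=1+\bar\gamma/2$ otherwise. Let $\bar r\in(0,1)$ be small, to be fixed below.

**Step 1: points near the boundary.** Let $x_0\in\Omega$ with $r=\delta(x_0)\le\bar r$. Let $z$ be a nearest boundary point, and put $w=u-c(z)\rho$. By Proposition 11, Lemma 6 applies with $E=\Gamma\omega(r)$ for every sufficiently large constant $\Gamma$. Here $\sigma\ge\frac12$ in $B_{1/2}$, and by (2.2),
$$\eta\le C\big(\vartheta(\bar r)+H(\bar r)+\Gamma^{-1}\big).$$
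For $\Gamma$ large and $\bar r$ small, (4.2) and Proposition 9 give $\|v\|_{C^\beta(B_{1/4})}\le C$. On $B=B_{r/4}(x_0)$ it follows that
$$\sup_B|w|+r^\gamma[w]_{C^\gamma(B)}\le Cr\,\omega(r).$$
In Case I we also get $\sup_B|Dw|\le C\omega(r)$. If in addition $\gamma<\bar\gamma$, then $r^\gamma[Dw]_{C^\gamma(B)}\le C\omega(r)$.

By Lemma 4, on $B$ we have $|\rho/\delta-1|\le Crh(r)$, and $|D(\rho/\delta)|+\|D^2\rho\|\le Ch(r)$ a.e. For $t\le r$,
$$(t/r)^\gamma\omega(r)\le\omega(t),\qquad t\,h(r)\le\omega(t).$$
Writing $u/\delta=w/\delta+c(z)\rho/\delta$, we conclude that for $x\in B$,
$$\Big|\frac u\delta(x_0)-c(z)\Big|\le C\omega(\delta(x_0)),\qquad\Big|\frac u\delta(x)-\frac u\delta(x_0)\Big|\le C\omega(|x-x_0|). \tag{6.3}$$
In Case I, the identity $Du=Dw+c(z)D\rho$ gives in the same way
$$|Du(x_0)-c(z)n(z)|\le C\omega(\delta(x_0)),\qquad|Du(x)-Du(x_0)|\le C\omega(|x-x_0|), \tag{6.4}$$
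where the second bound requires $\gamma<\bar\gamma$.

**Step 2: the remaining points.** If $\delta(x_0)>\bar r$, apply Lemma 6 with $r=\bar r$, $c=0$ and $E=(1+2C_*\operatorname{diam}\Omega)/\bar r$. Again $\sigma\ge\frac12$ in $B_{1/2}$, and now $\eta\le C(\vartheta(\bar r)+H(\bar r))$.

Fix $\bar r$ small enough for both steps. Then $\|u\|_{C^\beta(B_{\bar r/4}(x_0))}\le C$. So (6.3) and (6.4) hold here too, under the same conditions, for $x\in B_{\bar r/4}(x_0)$.

In Case I, the first bound in (6.4) shows that $Du$ is bounded in $\Omega$. Hence $u$ is Lipschitz on $\mathbb R^d$.

**Step 3: arbitrary pairs.** Let $x,x'\in\Omega$ and $t=|x-x'|$.

- If $t\ge\bar r/4$, the estimates follow from boundedness.
- If $t<\min(\bar r,\delta(x))/4$, use the second bounds in (6.3) and (6.4).
- Otherwise $\delta(x)\le4t$ and $\delta(x')\le5t$, so nearest boundary points satisfy $|z-z'|\le10t$. Use the first bounds in (6.3) and (6.4), together with $|c(z)-c(z')|+|n(z)-n(z')|\le C\omega(t)$.

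This proves Theorem 1. ∎

### Proof of Corollary 2

The operator $F(M,x)=\sup_i\inf_j\operatorname{tr}(a_{ij}(x)M)$ belongs to Case I. Let $m_\Omega$ be the modulus of continuity of $n$, and put
$$h(t)=1+C_0+\int_{|y|>t}(|y|\wedge1)\,d\mu+2\int_t^2\frac{m_\Omega(s)}{s^2}\,ds\qquad(0<t\le1).$$
The last term is at least $m_\Omega(t)/t$, so (H2) holds. By Fubini's theorem,
$$\int_0^1h\le1+C_0+\int(1\wedge|y|^2)\,d\mu+2\int_0^2\frac{m_\Omega(s)}s\,ds<\infty.$$

In the definition of viscosity solution in [MS], $\mathcal L$ is evaluated on the function equal to $\phi$ in $B_r(x)$ and to $u$ outside. The jumps with $|y|<r$ contribute $O(H(r))$. The remaining jumps contribute between $-J^-u(x,p)$ and $J^+u(x,p)$. Letting $r\to0$ gives (H3), and Theorem 1 proves (i).

Under (1.5), a dyadic decomposition gives $\int_{t<|y|<1}|y|\,d\mu\le Ct^{\kappa-1}$. If also $\partial\Omega\in C^{1,\kappa}$, then $h(t)\le Ct^{\kappa-1}$. Hence $\omega_\gamma(r)\le Cr^{\min(\gamma,\kappa)}$ for $\gamma\ne\kappa$. Take $\gamma>\kappa$ in Theorem 1(a), and $\gamma\in(\kappa',\bar\gamma)\setminus\{\kappa\}$ in Theorem 1(b). This proves (ii). ∎

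## 7. Proof of Theorem 3

Write $t=x\cdot e$. Fix $\zeta\in C_c^\infty(B_1)$ that equals $1$ near $0$ and is independent of $t$ in the slab $|t|\le\frac14$. All the examples have the form $u(x)=\zeta(x)W(t)$, with $W=0$ on $(-\infty,0]$.

### A translation invariant construction

Given a Lévy measure $\mu$, choose $a\in(0,1)$ with $\int_{B_a}|y|^2d\mu\le\frac12$. Let $\nu$ be the restriction of $\mu$ to $B_a\cap\{y\cdot e<0\}$, and write $s=-y\cdot e$. For $t>0$ put
$$g(t)=\int(s-t)^+d\nu,\qquad Q=\sum_{k\ge1}(-1)^{k-1}g^{*k},\qquad W(t)=t-\int_0^t(t-\xi)\,Q(\xi)\,d\xi,$$
where convolutions are taken on $(0,\infty)$. This is the series for the scale function of a spectrally negative Lévy process; compare [CKS].

The function $g$ is continuous and nonincreasing on $(0,\infty)$, and $\|g\|_{L^1}=\frac12\int s^2d\nu\le\frac14$. Each $g^{*k}$ is continuous on $(0,\infty)$. Among $k$ positive numbers with sum $t$, one is at least $t/k$, so
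$$g^{*k}(t)\le k\,g(t/k)\,4^{1-k}\le k^24^{-k}/t.$$
The series therefore converges locally uniformly and in $L^1$. Thus $W$ is Lipschitz, $W\in C^2(0,\infty)$, and $Q=g-g*Q$.

For $t,s>0$, a direct computation gives
$$W(t-s)-W(t)+sW'(t)=(s-t)^+-\int_0^t\big(s-(t-\xi)\big)^+Q(\xi)\,d\xi .$$
Hence $\Delta W+I_\nu W=-Q+g-g*Q=0$ in $\{t>0\}$. In $\Omega_e$ it follows that
$$\Delta u+I_\nu u=W(\Delta\zeta+I_\nu\zeta)+2W'\partial_e\zeta+\int\big(\zeta(x+y)-\zeta(x)\big)\big(W(t-s)-W(t)\big)\,d\nu .$$
The right side is bounded, so $u$ is an example for $\nu$.

Let $g_1(t)=\int_0^tg\le\frac14$. Since $\int_0^tg^{*k}\le g_1(t)^k$, we have $\int_0^tQ\ge\frac23g_1(t)$. The function $g_1$ is concave, and $g_1(t)\ge\frac12\int s(s\wedge t)\,d\nu$. We have $(u/\delta)(te)\to1$ as $t\to0$, and for small $t$,
$$1-\frac u\delta(te)\ \ge\ \frac2{3t}\int_0^tg_1\ \ge\ \frac13g_1(t)\ \ge\ \frac16\int s\,(s\wedge t)\,d\nu. \tag{7.1}$$

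### Part (a)

If (1.5) fails, then for one of the $2d$ vectors $e=\pm e_i$, the quantity $\int_{B_t}((y\cdot e)^-)^2d\mu$ is not $O(t^\kappa)$. For $t<a$ this quantity is at most $\int s(s\wedge t)\,d\nu$. By (7.1), $u/\delta\notin C^\kappa$.

### Part (b)

Let $\mu$ be carried by the segment $\{-se:0<s<1\}$, with $s\,\mu(ds)=-dh(s)$. Then $\mu\in\mathcal N_h$, and for $t<a$,
$$\int s(s\wedge t)\,d\nu=H(t)-t\,h(a-).$$
Since $h$ is unbounded, $H(t)/t\to\infty$ as $t\to0$. So the right side is at least $H(t)/2$ for small $t$, and (7.1) gives the claim.

### Part (c)

For $0<t\le1$ put
$$g(t)=\min\Big\{\frac13\int_2^3h(st)\,ds,\ \frac1{4t}\Big\}.$$
This function is continuous and nonincreasing, and $g(t)\le h(2t)/3$. It is not integrable at $0$. Otherwise $tg(t)\to0$, so near $0$ it would equal the first entry of the minimum, which is not integrable.

Define $W$ on $[0,1]$ by $W(0)=0$ and $W'(t)=1+\int_t^1g$. Then $W'(0+)=\infty$, and
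$$tW'(t)\le W(t)=tW'(t)+\int_0^tsg(s)\,ds\le\tfrac54tW'(t).$$
For $0<t<\frac14$, let $\nu_x$ be the atom at $-2te$ with mass
$$m(t)=\frac{g(t)}{2tW'(t)-W(t)}\le\frac{4g(t)}{3tW'(t)}.$$
For $t\ge\frac14$, let $\nu_x=0$.

Since $2t\,m(t)\le\frac83g(t)\le h(2t)$, we have $\nu_x\in\mathcal N_h$. The second moment of $\nu_x$ is $4t^2m(t)\le4/(3W'(t))$. It is bounded and tends to $0$ with the jump length $2t$, which gives both moment conditions.

For $0<t<\frac14$,
$$\Delta u+I_{\nu_x}u=W\Delta\zeta+\zeta\big(W''+m\,(2tW'-W)\big)=W\Delta\zeta,$$
which is bounded. For $t\ge\frac14$ the left side is $\Delta u$, which is also bounded. Finally, $(u/\delta)(te)=W(t)/t\ge W'(t)\to\infty$ as $t\to0$. ∎

## References

[AAC] N. Abatangelo, E. Affili, M. Cozzi, *Optimal boundary regularity for mixed local and nonlocal equations*, arXiv:2507.13711.

[AC] C. A. Antonini, M. Cozzi, *Global gradient regularity and a Hopf lemma for quasilinear operators of mixed local-nonlocal type*, arXiv:2308.06075.

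[ASS] S. Armstrong, L. Silvestre, C. Smart, *Partial regularity of solutions of fully nonlinear, uniformly elliptic equations*, Comm. Pure Appl. Math. 65 (2012).

[BMS] A. Biswas, M. Modasiya, A. Sen, *Boundary regularity of mixed local-nonlocal operators and its application*, arXiv:2204.07389.

[CC] L. Caffarelli, X. Cabré, *Fully Nonlinear Elliptic Equations*, AMS Colloquium Publications 43, 1995.

[CKS] T. Chan, A. Kyprianou, M. Savov, *Smoothness of scale functions for spectrally negative Lévy processes*, Probab. Theory Related Fields 150 (2011).

[CM] Z.-Q. Chen, X. Meng, *Harnack inequalities and Hölder regularities for non-local operators with diffusive components*, arXiv:2612.12972.

[Li] G. Lieberman, *Regularized distance and its applications*, Pacific J. Math. 117 (1985).

[LZ] Y. Lian, K. Zhang, *Boundary pointwise $C^{1,\alpha}$ and $C^{2,\alpha}$ regularity for fully nonlinear elliptic equations*, J. Differential Equations 269 (2020); arXiv:1901.06060.

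[Mc] R. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997).

[Mo] C. Mou, *Existence of $C^\alpha$ solutions to integro-PDEs*, Calc. Var. Partial Differential Equations 58 (2019).

[MS] M. Modasiya, A. Sen, *Fine boundary regularity for fully nonlinear mixed local-nonlocal problems*, arXiv:2301.02397.

[MZ] C. Mou, Y. P. Zhang, *Regularity theory for second order integro-PDEs*, Potential Anal. 54 (2021).

[Sa] O. Savin, *Small perturbation solutions for elliptic equations*, Comm. Partial Differential Equations 32 (2007).

[SS] L. Silvestre, B. Sirakov, *Boundary regularity for viscosity solutions of fully nonlinear elliptic equations*, Comm. Partial Differential Equations 39 (2014).

[SVWZ] X. Su, E. Valdinoci, Y. Wei, J. Zhang, *On some regularity properties of mixed local and nonlocal elliptic equations*, J. Differential Equations 416 (2025).
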